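# Unitarising measures on loop groups: the sharp range of levels and Pickrell's uniqueness conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a compact simply connected group with simple Lie algebra, complexification $G$ and dual Coxeter number $\check h$. Normalise the invariant form on $\mathfrak g=\operatorname{Lie}G$ so that the highest root $\theta$ has $(\theta,\theta)=2$. Let $\mathcal K$ be the group of Laurent polynomial loops $S^1\to K$, and let
$$\mathcal G=\{g\in G[[z]]:\ g(0)=1\}.$$
Through $g\mapsto g^{-1}dg$, the series converging in the unit disc correspond to the holomorphic $\mathfrak g$-valued $1$-forms on the disc.

Let $v$ be the unit vacuum vector of the basic representation, with the convention that $G[z^{-1}]$ fixes $v$. For $k\in\mathcal K$ put $J(k,g)=|\langle kgv,v\rangle|^2$. This is nonzero exactly when $kg=g'b$ with $g'\in\mathcal G$ and $b\in G[z^{-1}]$. We then write $k\cdot g=g'$. The function $J$ is a cocycle for this partially defined action.

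For $l\in\mathbb R$, call a Borel probability measure $\nu$ on $\mathcal G$ **$l$-covariant** if, for each $k\in\mathcal K$, the point $k\cdot g$ is defined $\nu$-a.e. and
$$\int F(k\cdot g)\,J(k,g)^l\,d\nu=\int F\,d\nu\qquad\text{for all Borel }F\ge0.\tag{1}$$
This is the covariance formula of Baverez [B1], with $l=\check\kappa$ and $J=e^{-\Omega}$; compare (7) below with [B1, Prop. 4.5].

**Previous results.** The main theorem of [B1] asserts, for $l>0$, existence and uniqueness among measures on convergent series satisfying (1) for analytic loops. It also gives a second characterisation at the dual level $\kappa=-2\check h-l$. The sequel [B2] stays within this range.

Earlier, Pickrell [P1, P2] constructed a $\mathcal K$-bi-invariant probability measure $\mu_0$ on the formal completion
$$\mathbf LG=G((z))\times_{G[z,z^{-1}]}G((z^{-1})),$$
together with deformations $\mu_l$ at positive levels. (His variable is our $1/z$.) He conjectured that $\mu_0$ is unique and reparametrisation invariant, that root subgroup coordinates are independent, and that the diagonal distribution is an affine Harish-Chandra $\mathbf c$-function. These are listed as open in [P3], and I know of no later proof.

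**New results.**

**Theorem 1.** *An $l$-covariant measure exists if and only if $l>-1$. It is then unique, even among measures on formal series. This measure $\nu_l$ has the following properties.*

*(a) It is the law of $n_\infty n_\infty(0)^{-1}$, where $n_t$ solves the linear stochastic equation (4).*

*(b) It is carried by series converging in the unit disc, and (1) holds for every analytic loop $S^1\to K$.*

*(c) It is the only probability measure satisfying the integration by parts identities (11) of dual level $\kappa=-2\check h-l$.*

*(d) Its root subgroup coordinates along reduced words are independent, with the laws (6). In particular the highest-root component $\zeta$ of $g'(0)$ satisfies $\nu_l(|\zeta|>t)=(1+t^2)^{-1-l}$.*

The uniqueness argument in [B1] uses finiteness of all moments [B1, Prop. 5.5], which fails by (d). A new proof is therefore needed even for $l>0$. We use no result of [B1].

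Fix a maximal torus $T\subset K$ with complexification $H=T\exp\mathfrak a$. Fix a Borel subgroup $B_0\supset H$, with opposite unipotent group $N_0$ and half-sum of positive roots $\rho_0$. Let $x^*(z)=x(1/\bar z)^*$, and put $N=\mathcal GN_0$, $U=N^*$ and $B=HU$. The open stratum of $\mathbf LG$ is $N\times B$. We write its points as $x=n\,t\,e^{\mathsf a(x)}u$, with $t\in T$, $\mathsf a(x)\in\mathfrak a$ and $u\in U$.

**Theorem 2.** *The measure $\mu_0$ is the only $\mathcal K$-bi-invariant Borel probability measure on $\mathbf LG$. It is ergodic for the left action alone, and every left-invariant probability measure is a mixture of right translates $\mu_0b$, $b\in B$. It is carried by the hyperfunction completion and is invariant under analytic orientation-preserving reparametrisations of $S^1$.*

**Theorem 3.** *Let $\mu$ be a probability measure on $N\times B$ such that both $\mu$ and its image under $x\mapsto x^*$ are $l$-covariant for left multiplication. (Pickrell's $\mu_l$ are examples.) Then for $\lambda\in i\mathfrak a^*$,*
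$$\int e^{2\lambda(\mathsf a)}d\mu=\mathbf c_l(\lambda):=\prod_{\alpha>0}\frac{\sin\big(\pi(\rho_0,\alpha)/(l+\check h)\big)}{\sin\big(\pi(\rho_0+\lambda,\alpha)/(l+\check h)\big)},$$
*where $\alpha$ runs over the positive roots of $\mathfrak g$.*

**Scope.** The dual-level characterisation is proved in infinitesimal form only. The finite transformations do not preserve $\mathcal G$: when one writes $gh=\chi g'$ with $\chi$ unitary, one cannot in general arrange $g'(0)=1$. I do not treat the imaginary-root coordinates in Pickrell's product conjecture.

**Method.** The invariant measure on a finite-dimensional flag manifold is the exit law of Brownian motion on $G/K$, as in the work of Dynkin, Furstenberg and the Malliavins. We construct $\nu_l$ in the same way. For uniqueness, the Sugawara identity turns (1) into a closed elliptic equation for each finite-dimensional marginal. The possibility of relating Sugawara operators to Markov processes is raised in the outlook of [B1].

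## 2. Notation and a rank-one computation

We use standard facts on affine Kac–Moody groups from [Ka, Ku, PS]. Our conventions make $\operatorname{Lie}N$ the negative part.

The simple roots are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_r$. The Chevalley generators are $e_i,f_i,h_i$, with $f_0=e_\theta z$ and $e_0=f_\theta z^{-1}$. Let $\Lambda$ be the weight of $v$, and let $\rho(h_i)=1$ for all $i$. For a positive real root $\beta=j\delta+\alpha$ with coroot $h_\beta$, put
$$s_\beta=(l\Lambda+\rho)(h_\beta)=\frac{2}{(\alpha,\alpha)}\big(j(l+\check h)+(\rho_0,\alpha)\big).\tag{2}$$
Write $l_0=l$ and $l_i=0$ for $i\ge1$, so that $s_{\alpha_i}=1+l_i$.

Each such $\beta$ gives a subgroup $SL_2^\beta$ with compact form $K_\beta\subset\mathcal K$. The groups $K_i=K_{\alpha_i}$ generate $\mathcal K$. For $k\in K_\beta\cong SU(2)$ and $\zeta\in\mathbb C$, put
$$c(k,\zeta)=k_{11}+k_{12}\zeta,\qquad k\zeta=\frac{k_{21}+k_{22}\zeta}{c(k,\zeta)},\qquad k_\beta(\zeta)=\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\bar\zeta\\ \zeta&1\end{pmatrix}.$$
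Let $N_i\subset N$ be the subgroup obtained by omitting the root $-\alpha_i$, and let $U_i=N_i^*$. Both are normalised by $SL_2^{\alpha_i}$.

We use three spaces $\mathcal X=\mathcal N\times Z$, each with a group $\mathcal P$ acting on $Z$:

| | $\mathcal N$ | $\mathcal P$ | $Z$ |
|---|---|---|---|
| (I) | $\mathcal G$ | $G[z^{-1}]$ | a point |
| (II) | $\mathcal G$ | $G[z^{-1}]$ | $G/B_0$, through evaluation at $\infty$ |
| (III) | $N$ | $B\cap G[z^{-1}]$ | $B$ |

If $kn=n'b$ with $n'\in\mathcal N$ and $b\in\mathcal P$, set $k\cdot(n,y)=(n',by)$. Covariance is defined by (1), with $J=|\langle knv,v\rangle|^2$. We shall prove existence and uniqueness in both cases (I) and (II).

Take a reduced word $i_1,\dots,i_p$ in the affine Weyl group, with partial products $w_j$ and inversions $\beta_j=w_{j-1}\alpha_{i_j}$. Call it *admissible* if every $f_{\beta_j}$ lies in $\operatorname{Lie}\mathcal N$. This is automatic in case (III). Put
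$$M_j=w_jNw_j^{-1},\qquad \mathcal N^j=\mathcal N\cap M_j,\qquad Q_j=M_{j-1}\cap M_j.$$
The roots of $M_j$ are the negative roots, with $-\beta_1,\dots,-\beta_j$ replaced by $\beta_1,\dots,\beta_j$. Hence:

- $M_j=\mathcal N^j(M_j\cap\mathcal P)$ and $Q_j=\mathcal N^j(Q_j\cap\mathcal P)$;
- the groups $M_j\cap\mathcal P$ increase with $j$;
- $Q_j$ is normalised by $SL_2^{\beta_j}$;
- each $n\in\mathcal N^{j-1}$ is uniquely $q\exp(\zeta f_{\beta_j})$ with $q\in\mathcal N^j$.

The coordinate $\zeta$ is a homomorphism $\mathcal N^{j-1}\to\mathbb C$. Let $k\in K_{\beta_j}$ with $c=c(k,\zeta)\ne0$. Gauss decomposition in $SL_2$ gives
$$kn=(kqk^{-1})\exp\big((k\zeta)f_{\beta_j}\big)\,c^{h_{\beta_j}}\exp(*\,e_{\beta_j}).$$
Move the first exponential to the left and factorise the resulting element of $Q_j$. This gives
$$kn=n'b,\qquad b\in c^{h_{\beta_j}}(M_j\cap\mathcal P),\qquad J(k,n)=|c|^{2\Lambda(h_{\beta_j})},\tag{3}$$
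where $n'\in\mathcal N^{j-1}$ has coordinate $k\zeta$. The computation also holds in the central extension, into which $N$, its conjugates and the groups $SL_2^\beta$ lift canonically.

## 3. Existence for $l>-1$

Let $\hat{\mathfrak a}=\mathfrak a\oplus\mathbb Rd$, where $d=-z\partial_z$, so that $\delta(d)=1$. In this section we identify $h_0$ with $-\theta^\vee\in\mathfrak a$. Put $\omega=\rho_0+(l+\check h)d\in\hat{\mathfrak a}$ and $d_i=(\alpha_i,\alpha_i)/2$. Since $(\rho_0,\theta)=\check h-1$, we have
$$\alpha_i(\omega)=d_i(1+l_i)>0\quad\text{for all }i.$$

Let $(\phi_\beta)$ be a basis of root vectors of $\operatorname{Lie}N$, with $\phi_\beta$ of root $-\beta$ and roots repeated according to multiplicity. Choose it orthonormal for the mean over $S^1$ of $(x,y^*)$. Take independent complex Brownian motions $W^\beta$ with generator $\Delta_{\mathbb C}$, and an independent standard Brownian motion $b_t$ in $\mathfrak a$. Define
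$$Y_t=b_t+2t\omega,\qquad dn_t=n_t\sum_\beta e^{-\beta(Y_t)}\phi_\beta\,dW^\beta_t,\qquad n_0=1.\tag{4}$$
Modulo any power of $z$, this is a finite linear system. Its Itô and Stratonovich forms agree, since $dW^\beta\,dW^\beta=0$. Thus $n_t\in N$.

**Convergence.** Work in a faithful representation. For $0<\varrho<1$ put $\|n\|_\varrho^2=\sum_j\|n^{(j)}\|_{HS}^2\varrho^{2j}$, where the $n^{(j)}$ are the Taylor coefficients. Itô's isometry and Gronwall's lemma, applied to truncations, give
$$\mathbb E\big[\|n_t\|^2_\varrho\mid Y\big]\le C\exp\Big(C\int_0^\infty\sum_\beta e^{-2\beta(Y_s)}\varrho^{2\beta(d)}ds\Big).$$
Each positive root is $\beta'+j\delta$, with $j\ge0$ and $\beta'$ in a fixed finite set of positive roots. Moreover $\delta(Y_s)\ge0$ and $\beta'(Y_s)/s\to2\beta'(\omega)>0$. So the bound is a.s. finite.

Given $Y$, the process $n_t$ is therefore an $L^2$-bounded martingale for each norm $\|\cdot\|_\varrho$. It converges a.s. to some $n_\infty\in N$ that is holomorphic in the unit disc.

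**Covariance.** The process $\sigma_t=n_te^{Y_t}$ is the left-invariant diffusion on $S=N\rtimes\exp\hat{\mathfrak a}$ with generator
$$\mathcal D=\sum_\beta\big(\phi_\beta^2+(\mathrm i\phi_\beta)^2\big)+\tfrac12\Delta_{\mathfrak a}+2\omega,$$
where Lie algebra elements denote real left-invariant vector fields.

Fix $i$. By the Iwasawa decomposition of $SL_2$, we have $S=P/K_i$, where $P=N_i\rtimes(SL_2^{\alpha_i}\times\exp\ker\alpha_i)$. The group $P$ is a projective limit of finite-dimensional Lie groups, and statements about generators are to be read in these quotients. Split the generator as
$$\mathcal D=d_i\big(f_i^2+(\mathrm if_i)^2+\tfrac14h_i^2+h_i\big)+\mathcal D'+d_il_ih_i.$$
Here $\mathcal D'$ consists of the terms with $\beta\ne\alpha_i$ and of terms from $\ker\alpha_i$. It is $\operatorname{Ad}K_i$-invariant, because $K_i$ acts unitarily on $\operatorname{Lie}N_i$ and centralises $\ker\alpha_i$.

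Write $n=q\exp(\zeta f_i)$ with $q\in N_i$, and put $y=e^{-\alpha_i(Y)}$. Then $(\zeta,y)$ are half-space coordinates on $SL_2(\mathbb C)/SU(2)$. On that space, the bracketed term is the hyperbolic Laplacian $y^2(\Delta_\zeta+\partial_y^2)-y\partial_y$. So it acts on right-$K_i$-invariant functions as a Casimir element of the real group $SL_2(\mathbb C)$.

Consequently $\mathcal D-d_il_ih_i$ is $P$-invariant on $P/K_i$. The law $\mathbb Q^0$ of its diffusion, started at the base point, is $K_i$-invariant. By the Cameron–Martin formula, the law $\mathbb Q$ of $\sigma$ has density $C_t\,y_t^{-l_i}$ with respect to $\mathbb Q^0$ up to time $t$, where $C_t$ is a constant.

Let $k\in K_i$, and let $\mathbb Q'$ be the law of $k^{-1}\sigma$. Up to time $t$,
$$\frac{d\mathbb Q'}{d\mathbb Q}=\Big(\frac{y(\sigma_t)}{y(k\sigma_t)}\Big)^{l_i}=\big(|c(k,\zeta_t)|^2+|k_{12}|^2y_t^2\big)^{l_i}.$$
Under $\mathbb Q$ we have $y_t\to0$ and $\zeta_t\to\zeta_\infty$. The limit is Gaussian given $Y$, so its law has no atoms. The same convergence and absence of atoms then hold under $\mathbb Q'$.

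Thus the density converges under both measures to the finite limit $|c(k,\zeta_\infty)|^{2l_i}=J(k,n_\infty)^l$. By the martingale form of the Lebesgue decomposition, $\mathbb Q'=J(k,n_\infty)^l\,\mathbb Q$.

Finally, $k$ acts on $q$ by conjugation. So the $N$-component of $k\sigma_t$ tends to $kq_\infty k^{-1}\exp((k\zeta_\infty)f_i)$, which is the $N$-factor of $kn_\infty$. The law of $n_\infty$ therefore satisfies (1) for each $K_i$, hence for $\mathcal K$.

The map $n\mapsto(n\,n(0)^{-1},\,n(0)B_0)$ is equivariant and preserves $J$. This proves existence in cases (I) and (II), with the description in Theorem 1(a).

## 4. Product structure and non-existence

Fix an admissible word. Iterating (3), each $x\in\mathcal X$ is uniquely of the form
$$x=k(\zeta)\cdot x_p,\qquad k(\zeta)=k_{\beta_1}(\zeta_1)\cdots k_{\beta_p}(\zeta_p),\qquad x_p\in\mathcal N^p\times Z.$$
The map $x\mapsto(\zeta,x_p)$ is a homeomorphism. The $\zeta_j$ are the root subgroup coordinates of Lu [Lu] and Pickrell [P3]. The $\mathcal N$-components $n$ and $n_p$ of $x$ and $x_p$ satisfy
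$$n=k(\zeta)\,n_p\,b,\qquad b\in a(\zeta)(M_p\cap\mathcal P),\qquad a(\zeta)=\prod_j(1+|\zeta_j|^2)^{h_{\beta_j}/2}.\tag{5}$$
In particular $n\in k(\zeta)HM_p$. This property characterises $\zeta$, because $HM_p\subset\mathcal N^p\mathcal P$. Hence $\zeta$ depends only on the coset $n\mathcal N^p$. Its differential at the base coset is dual to the basis $f_{\beta_1},\dots,f_{\beta_p}$.

**Proposition 4.** *Let $\nu$ be $l$-covariant, in any of the cases (I)–(III). Then every $s_{\beta_j}$ is positive, the variables $\zeta_1,\dots,\zeta_p,x_p$ are independent, and $\zeta_j$ has density*
$$\frac{s_{\beta_j}}\pi\,(1+|\zeta_j|^2)^{-1-s_{\beta_j}}.\tag{6}$$

*Proof.* We use induction on $p$; the case $p=0$ is empty. Let $\nu^p$ be the law of $x_p$, let $\beta=\beta_{p+1}$, and let $k\in K_\beta$. The plan is to show that $\nu^p$ inherits a covariance under $K_\beta$, by concentrating (1) near $\zeta=0$.

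Fix $x_p$ with $c=c(k,\zeta_{p+1})\neq0$, and write $kn_p=n_p'b$ as in (3). Put $\mathfrak n^p=\operatorname{Lie}\mathcal N^p$. Identify $\mathbb C^p$ with
$$E=\operatorname{Lie}\mathcal N/\mathfrak n^p=\mathfrak g((z))/(\mathfrak n^p+\operatorname{Lie}\mathcal P).$$
The group $\mathcal N^p$ acts unipotently on the first quotient. The element $b$ acts on the second. Indeed, $\mathfrak n^p+\operatorname{Lie}\mathcal P$ is the sum of the Lie algebras of $\mathcal P$ and of the parabolic group $SL_2^\beta HM_p$, and both groups contain $b$.

From $kn_pe^{\epsilon\xi}=n_p'e^{\epsilon\operatorname{Ad}_b\xi}b$ we obtain, for $\eta\in\mathbb C^p$,
$$\zeta\big(k\cdot k(\epsilon\eta)\cdot x_p\big)=\epsilon A\eta+o(\epsilon),\qquad A=\operatorname{Ad}_{n_p'}\operatorname{Ad}_b\operatorname{Ad}_{n_p}^{-1}\ \text{ on }E.$$
The weights of $E$ are $-\beta_1,\dots,-\beta_p$, and their sum is $w_p\rho-\rho$. Since $(w_p\rho)(h_\beta)=1$, we get $\det A=c^{1-\rho(h_\beta)}$.

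Apply (1) to $F=\epsilon^{-2p}\psi(\zeta/\epsilon)\varphi(x_p)$. Here $\psi\in C_c(\mathbb C^p)$ is nonnegative with integral $1$, and $\varphi\ge0$ is bounded and continuous. By induction, $\zeta$ is independent of $x_p$ and has a continuous positive density. Substitute $\zeta=\epsilon\eta$ and let $\epsilon\to0$. Fatou's lemma and (3) give
$$\int_{c\ne0}\varphi(k\cdot x_p)\,|c|^{2(s_\beta-1)}\,d\nu^p\le\int\varphi\,d\nu^p.$$
Put $\mathfrak m=(1+|\zeta_{p+1}|^2)^{s_\beta-1}\nu^p$. Since $1+|k\zeta|^2=(1+|\zeta|^2)/|c|^2$, the inequality says that $k_*(\mathfrak m|_{c\ne0})\le\mathfrak m$.

The $\zeta_{p+1}$-marginal of $\mathfrak m$ is locally finite on $\mathbb C$. It has no atom, since one atom would produce uncountably many. So $\{c=0\}$ is null. Using $k^{-1}$ as well, we see that $\mathfrak m$ is $K_\beta$-invariant.

Its marginal is therefore a multiple of the spherical area $(1+|\zeta|^2)^{-2}d^2\zeta$. As $\nu^p$ is a probability measure, $s_\beta>0$ and (6) holds.

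Finally, an invariant measure on a space fibred equivariantly over $SU(2)/U(1)$ is induced from a $U(1)$-invariant measure on the fibre. Thus $\zeta_{p+1}$ is independent of $x_{p+1}=k_\beta(\zeta_{p+1})^{-1}\cdot x_p$. ∎

For the one-letter word $i_1=0$ in case (I), we have $\zeta_1=(g'(0),f_\theta)$ and $s_{\alpha_0}=1+l$. This proves that $l>-1$ is necessary. It also proves Theorem 1(d).

## 5. Uniqueness

Let $l>-1$, and let $\nu$ be $l$-covariant in case (I) or (II). Write $g=\exp\sum_{j\ge1}X_jz^j$, and give $X_j$ degree $j$. Fix an even $m\ge2$. A polynomial of degree at most $2m$ is affine in $(X_{m+1},\dots,X_{2m})$. Because the tails are heavy, we need the following estimate before integrating by parts.

**Lemma 5.** *The variables $X_{m+1},\dots,X_{2m}$ are $\nu$-integrable on each set $\Omega_R=\{|X_1|,\dots,|X_m|\le R\}$.*

*Proof.* We may assume case (I). Let $\tau$ be the translation in the affine Weyl group with $\tau^{-1}(j\delta-\alpha)=(j-\alpha(\theta^\vee))\delta-\alpha$. The inversions of $\tau^q$ are the roots $j\delta-\alpha$ with $\alpha>0$ and $1\le j\le q\,\alpha(\theta^\vee)$. Repeating a reduced word for $\tau$ gives an admissible word for $w=\tau^{m+1}$.

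The coordinates belonging to the initial factor $\tau^{m/2}$ depend only on $g$ modulo $z^{m+1}$. They are therefore bounded on $\Omega_R$. Each remaining root $\beta=j\delta-\alpha$ has $\alpha(\theta^\vee)\in\{1,2\}$ and $j>\frac m2\alpha(\theta^\vee)$. Hence $j\ge2$ and $(m+1)\alpha(\theta^\vee)\le2j$.

Let $v'$ be a unit vector of weight $-w\Lambda$ in the lowest weight module dual to the basic representation. It is fixed by $wNw^{-1}$. So (5) gives
$$\|gv'\|=\prod_\beta(1+|\zeta_\beta|^2)^{t_\beta},\qquad t_{j\delta-\alpha}=\frac{(m+1)\alpha(\theta^\vee)-j}{(\alpha,\alpha)}.$$
For the remaining roots, (2) and $(\rho_0,\alpha)\le\check h-1$ give
$$t_\beta\le\frac j{(\alpha,\alpha)}\le\frac{2(j-1)(\check h-1)}{(\alpha,\alpha)}<s_\beta.$$
By Proposition 4, $\|gv'\|$ is integrable on $\Omega_R$.

Now let $m<j\le2m$ and $v_j=(e_\theta z^j)v'$. This vector is nonzero, because the weight of $v'$ takes the value $2m+2-j>0$ on $h_{j\delta-\theta}$. We have
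$$\langle gv',v_j\rangle=\|v_j\|^2(X_j,f_\theta)+P_j(X_1,\dots,X_{j-1}),$$
with $P_j$ homogeneous of degree $j$, hence affine in the $X_i$ with $i>m$.

By induction on $j$, the polynomial $P_j$ is integrable on $\Omega_R$. Hence so is $(X_j,f_\theta)$. Both $\nu$ and $\Omega_R$ are invariant under conjugation by $K$, and $\operatorname{Ad}_Kf_\theta$ spans $\mathfrak g$. So $X_j$ is integrable on $\Omega_R$. ∎

For $\xi\in\mathfrak g[z,z^{-1}]$, let $V_\xi$ be the holomorphic vector field of its left action. Thus $V_\xi g=g\,(\operatorname{Ad}_g^{-1}\xi)_{>0}$, and the constant term of $\operatorname{Ad}_g^{-1}\xi$ acts on $Z$. The adjoint action of the central extension gives
$$\vartheta(\xi):=\langle\xi gv,v\rangle=\operatorname{Res}(\xi,dg\,g^{-1}),\qquad \partial_t|_{t=0}J(e^{t\xi},g)=2\operatorname{Re}\vartheta(\xi)\ \text{ if }\xi^*=-\xi.\tag{7}$$
Put $\pi(\xi)=-V_\xi-l\vartheta(\xi)$. The operator $\pi(xz^j)$ lowers degree by $j$. For $l=1$ these operators give the natural action on local sections of the basic line bundle. By linearity in $l$,
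$$[\pi(xz^i),\pi(yz^j)]=\pi([x,y]z^{i+j})+l\,i\,\delta_{i+j,0}(x,y).$$

For $\xi\in\mathfrak g[z^{-1}]$ put $\mathbf L(\xi)=\pi(\xi)+\overline{V_{\xi^*}}$, which is complex linear in $\xi$. Let $\mathcal X_m=\{(X_1,\dots,X_m)\}\times Z$.

**Lemma 6.** *For $F\in C_c^\infty(\mathcal X_m)$, $x\in\mathfrak g$ and $0\le j\le m$, the function $\mathbf L(xz^{-j})F$ is integrable, and*
$$\int\mathbf L(xz^{-j})F\,d\nu=0.\tag{8}$$

*Proof.* The coefficients that occur are polynomials of degree at most $2m$, or conjugates of such. So Lemma 5 gives integrability. For $j=0$, (8) expresses $K$-invariance. For $j\ge1$, $K$-invariance and linearity reduce us to $x=f_\theta$.

Let $\beta=j\delta-\theta$ and $k_t=e^{t\xi}\in K_\beta$, where $\xi=\eta f_\theta z^{-j}-\bar\eta e_\theta z^j$ and $\eta\in\{1,\mathrm i\}$.

We claim that for a.e. $g$, $J(k_t,g)\neq0$ for all $t$. Since $v$ is a highest weight vector for $SL_2^\beta$, on $K_\beta$ we have $J(k,g)=|P_g(k_{11},k_{12})|^2$, with $P_g$ a nonzero homogeneous polynomial. A randomly rotated great circle in $\mathbb P^1$ a.s. avoids the finitely many zeros of $P_g$. So for each $g$, the point $k\cdot g$ has the claimed property for Haar-a.e. $k\in K_\beta$. Fubini's theorem and the quasi-invariance of $\nu$ prove the claim.

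Thus $t\mapsto (F\circ k_t)J(k_t,\cdot)^l$ is smooth at a.e. point. Its derivative is $((AF)\circ k_t)J(k_t,\cdot)^l$, where $A=-\pi(\xi)-\overline{\pi(\xi)}$. Integrating in $t$ and using (1) gives $\int AF\,d\nu=0$. Combining the two values of $\eta$ gives (8). ∎

Let $(x_a)$ be an orthonormal basis of $\mathfrak g$ with $x_a^*=x_a$. Let $D=\sum_j jX_j\,\partial/\partial X_j$ be the holomorphic Euler field. We claim that
$$\sum_a\Big(\tfrac12\pi(x_a)^2+\sum_{j\ge1}\pi(x_az^{-j})\pi(x_az^j)\Big)=(l+\check h)D.\tag{9}$$

It suffices to test this on polynomials in the $X_j$ whose coefficients are local holomorphic functions on $Z$. The difference $\Theta$ of the two sides preserves degree. By the Sugawara relations [Ka, §12.8], it commutes with every $\pi(\xi)$. In degree $0$ it vanishes, because the Casimir element of $\mathfrak g$ acts by zero on local holomorphic functions on $Z$.

If $P$ is homogeneous of positive degree, induction gives $\pi(xz^j)\Theta P=\Theta\pi(xz^j)P=0$ for all $j\ge1$. These operators are the right-invariant vector fields of $\mathcal G$, so $\Theta P$ does not depend on $g$. Having positive degree, it is zero. This proves (9) as an identity of differential operators.

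Now let $F\in C_c^\infty(\mathcal X_m)$ be real. For $j\ge0$, the function $\pi(x_az^j)F=-V_{x_az^j}F$ again lies in $C_c^\infty(\mathcal X_m)$, and it vanishes if $j>m$. Apply (8) to these functions, sum as in (9), and take real parts. We obtain $\int\mathcal LF\,d\nu=0$, where
$$\mathcal L=\sum_a\Big(\tfrac12\overline{V_{x_a}}V_{x_a}+\sum_{j=1}^m\overline{V_{x_az^j}}V_{x_az^j}\Big)-\frac{l+\check h}2(D+\bar D).\tag{10}$$
This is an operator on the finite-dimensional connected manifold $\mathcal X_m$.

The operator $\mathcal L$ is a sum of squares plus a drift. All its vector fields come from the action of the Lie group $G(\mathbb C[z]/z^{m+1})\rtimes\mathbb R_{>0}$ on $\mathcal X_m$. Its diffusion is the image of an invariant diffusion on that group, so it does not explode, and its martingale problem is well posed. It is elliptic, because $G(\mathbb C[z]/z^{m+1})$ acts transitively.

Echeverría's theorem [EK, Thm. 4.9.17] says that, in this situation, a probability measure annihilating $\mathcal LC_c^\infty$ is stationary. An elliptic diffusion on a connected manifold has positive transition densities, so it has at most one stationary probability measure.

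Hence the marginal of $\nu$ on $\mathcal X_m$ is determined for every even $m$. This proves uniqueness in cases (I) and (II). Note that this last argument used only (8).

## 6. Analytic loops and the dual level

**Proof of Theorem 1(b).** Convergence in the disc was shown in §3. Let $\chi$ be an analytic loop in $K$, and let $g$ converge in the disc. Then $\chi g$ is a loop on a circle $|z|=\varrho$ slightly inside $S^1$.

Birkhoff factorisation on that circle defines $\chi\cdot g$. The vacuum matrix coefficient, which is a holomorphic function on the central extension [PS], defines $J(\chi,g)$. Both are continuous in $\chi$ for uniform convergence on annuli, the former wherever $J\neq0$.

Since $K$ is simply connected, $\chi$ is a finite product of exponentials of analytic loops in $\operatorname{Lie}K$. The polynomial loops in $\operatorname{Lie}K$ are spanned by generators of circle subgroups of $\mathcal K$. Fourier truncation and the Trotter formula therefore give $k_n\in\mathcal K$ with $k_n\to\chi$ uniformly on an annulus.

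We check that $E=\{g:J(\chi,g)=0\}$ is null. Let $k$ be the product of the entries of a Haar-random element of $(K_0\times\dots\times K_r)^p$. The function $J(\chi k,g)$ is real analytic in these entries. So if $g\notin E$, then $k\cdot g\notin E$ for a.e. $k$.

By Fubini's theorem and quasi-invariance, a.e. $g\in E$ then has $k^{-1}\cdot g\in E$ for a.e. $k$. As $p$ is arbitrary, a.e. $g\in E$ satisfies $J(\chi k^{-1},g)=0$ for all $k\in\mathcal K$. But $J(\chi k_n^{-1},g)\to1$. So $\nu_l(E)=0$.

Fatou's lemma, applied to (1) for $k_n$, now gives $\chi_*(J(\chi,\cdot)^l\nu_l)\le\nu_l$. The same inequality for $\chi^{-1}$ and the cocycle identity give equality. ∎

**Proof of Theorem 1(c).** We work in case (I). For $u\in\mathfrak g[z^{-1}]$, write $(\operatorname{Ad}_gu)_{\le0}=\sum_{a,\,j\ge0}\gamma_{a,j}(g)\,x_az^{-j}$, and set
$$\mathcal J_u=\sum_{a,j}\gamma_{a,j}\big(\overline{V_{x_az^j}}-V_{x_az^{-j}}\big).$$
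This is the vector field in the proof of [B1, Lemma 5.3], except that we include the mode $j=0$. That mode is needed for the shift by $2\check h$ to be exact. The identities of level $\kappa=-2\check h-l$ are
$$\int\big(\mathcal J_uF+\kappa\operatorname{Res}(u,g^{-1}dg)\,F\big)\,d\nu=0.\tag{11}$$
They are required, with integrable integrand, for all even $m$, all $F\in C_c^\infty(\mathcal X_m)$, and all $u$ of degree at most $m$ in $z^{-1}$.

We compute a divergence, following the idea of [B1]. Let $\Pi$ be the projection onto positive powers of $z$. Put $P=\operatorname{Ad}_g\operatorname{ad}_u=\sum P_iz^i$ and $Q=\operatorname{Ad}_g^{-1}=\sum Q_iz^i$. Then $V_\xi(\operatorname{Ad}_gu)=-P\Pi Q\xi$, so
$$\sum_{a,j}V_{x_az^{-j}}\gamma_{a,j}=-\sum_{i\ge1}i\operatorname{tr}(P_{-i}Q_i)=-\operatorname{Res}\operatorname{tr}(P\,dQ)=2\check h\operatorname{Res}(u,g^{-1}dg).$$
Also $\sum\gamma_{a,j}\vartheta(x_az^{-j})=\operatorname{Res}(u,g^{-1}dg)$, and the $\gamma_{a,j}$ are holomorphic polynomials in $X_1,\dots,X_m$. So the integrand of (11) equals $\sum_{a,j}\mathbf L(x_az^{-j})(\gamma_{a,j}F)$.

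The map $u\mapsto(\operatorname{Ad}_gu)_{\le0}$ is unitriangular, so its inverse also has polynomial entries. Hence the families (8) and (11) are equivalent. By §5, they characterise $\nu_l$. ∎

This completes the proof of Theorem 1.

## 7. Proof of Theorem 2

Let $\mathcal E$ be the set of ergodic left-$\mathcal K$-invariant probability measures on $\mathbf LG$. The groups $K_i$ act continuously, so invariance can be tested on a countable subgroup. Hence every left-invariant probability measure is uniquely a mixture of elements of $\mathcal E$. By Pickrell's existence theorem, $\mathcal E\ne\emptyset$. The group $G((z^{-1}))$ acts on $\mathcal E$ on the right, and so do the rotations of $z$.

**Step 1: $B$ acts transitively on $\mathcal E$.** Recall the Birkhoff decomposition $\mathbf LG=\bigsqcup_wNwB$. If $w\neq1$, choose a simple reflection $r_i$ with $r_iw<w$. Every $k\in K_i\setminus T$ maps $NwB$ into $Nr_iwB$. So $NwB$ has infinitely many disjoint translates, and it is null for every left-invariant probability measure.

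Such a measure therefore lives on $N\times B$. By uniqueness in case (II), all of them have the same marginal on $N$.

We now use a joining argument familiar from the work of Furstenberg and Zimmer on group extensions. Given $\mu,\mu'\in\mathcal E$, couple $x\sim\mu$ and $x'\sim\mu'$ so that they have the same $N$-component and are conditionally independent given it. The coupling is $\mathcal K$-invariant, and $x'=xb$ for an invariant $B$-valued variable $b$.

The conditional laws of $x$ and of $x'$ given $b$ are invariant. By ergodicity they equal $\mu$ and $\mu'$. Hence $\mu'=\mu b$ for a.e. $b$.

**Step 2: stabilisers.** Let $P_i=SL_2^{\alpha_i}B=L_i\ltimes U_i$, where $L_i=H\,SL_2^{\alpha_i}$. A tilde denotes the semidirect product with the rotation group $S^1$. Fix $\mu_*\in\mathcal E$, with stabiliser $C$ in $\tilde B$ and stabiliser $C_i$ in $\tilde P_i$.

These stabilisers are compact. Indeed, $\mu_*$ lives on $N_i\times P_i\subset\mathbf LG$. So $C_i$ is closed and preserves a probability measure on the Polish space $P_i=S^1\backslash\tilde P_i$. A compact set of mass greater than $1/2$ meets all its $C_i$-translates, which confines $C_i$ to a compact set.

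A compact subgroup of $\tilde B$ is conjugate into $\tilde T$, by averaging successively along the height filtration of $U$. After translating $\mu_*$, we may thus assume $C\subset\tilde T$.

We show that $C=\tilde T$. By Step 1, $C$ surjects onto $S^1$, and $C_i$ is transitive on $\tilde P_i/\tilde B=\mathbb P^1$. The image of $C_i$ in $PSL_2(\mathbb C)$ is compact and transitive on $\mathbb P^1$, so it is conjugate to $PSU(2)$.

The commutator subgroup of the image of $C_i$ in $\tilde L_i$ is therefore a conjugate of $K_i$ in $SL_2^{\alpha_i}$. The conjugating element can be taken upper triangular. Since $C=C_i\cap\tilde B$, it follows that $C$ contains the circle $T\cap K_i$. These circles generate $T$, so $C=\tilde T$.

The group $C_i$ embeds in $\tilde L_i$, since $U_i$ has no nontrivial compact subgroup. The kernel of the character $\alpha_i$ of $\tilde T$ is central in $\tilde L_i$, hence central in $C_i$. The centraliser of this kernel in $\tilde P_i$ is $\tilde L_i$, because no root of $U_i$ is a multiple of $\alpha_i$. Thus $C_i\subset\tilde L_i$.

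The commutator subgroup of $C_i$ is now a conjugate of $K_i$ normalised by $T$. It equals $a_iK_ia_i^{-1}$ for some $a_i\in\exp\mathbb Rh_i$. Translating $\mu_*$ by an element of $\exp\mathfrak a$, we arrange that $a_i=1$ for $i\ge1$. Write $a_0=\operatorname{diag}(R^{1/2},R^{-1/2})$. Then $\mu_*$ is right-invariant under the group $\{k(z/R):k\in\mathcal K\}$.

**Step 3: $R\ge1$.** Let $x=nb$ have law $\mu_*$. By Theorem 1, $n$ converges for $|z|<1$. The law of $x(R/\bar z)^*$ is also left-invariant, so $b$ converges for $|z|>R$.

Suppose $R<1$, and pick $z_0$ with $R<z_0<1$. The law of $n(z_0)b(z_0)$ is a probability measure on $G$ that is left-invariant under $\{k(z_0):k\in\mathcal K\}$. This group contains $z_0^{j\theta^\vee}$ for every $j\in\mathbb Z$, so it is unbounded. That is impossible.

**Step 4: every bi-invariant $\mu$ equals $\mu_*$.** The ergodic decomposition of $\mu$ is a right-$\mathcal K$-invariant probability measure $\varpi$ on $\mathcal E\cong T\backslash B$. Write the points of $\mathcal E$ as $\mu_*e^Yu$, with $Y\in\mathfrak a$ and $u\in U$.

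For each $i$ we also have $\mathcal E=(Ta_iK_ia_i^{-1})\backslash P_i$. For $p\in P_i$ with image $\bar p\in PSL_2(\mathbb C)$, the function
$$\varphi_i(\mu_*p)=\Big\|a_i^{-1}\bar p\binom10\Big\|^{-2}$$
is therefore well defined on $\mathcal E$. At $\mu_*e^Yu$ we have $\varphi_i=e^{-\alpha_i(Y)}$ for $i\ge1$, and $\varphi_0=Re^{-\alpha_0(Y)}$.

If $M\in SL_2(\mathbb C)$ and $M^*M$ has eigenvalues $e^{\pm\varrho}$, then $\|Mk\binom10\|^2$ is uniform on $[e^{-\varrho},e^\varrho]$ for Haar-random $k\in SU(2)$. Its reciprocal has mean $\varrho/\sinh\varrho\le1$. Hence $\int\varphi_i\,d\varpi\le1$, with equality only if $a_i^{-1}\bar p$ is a.s. unitary.

Choose $t_i>0$ with $\sum t_i=1$ and $\sum t_i\alpha_i\in\mathbb R\delta$. Since $\delta$ vanishes on $\mathfrak a$, the arithmetic–geometric mean inequality gives
$$1\le R^{t_0}=\int\prod_i\varphi_i^{t_i}\,d\varpi\le\sum_it_i\int\varphi_i\,d\varpi\le1.$$
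So $R=1$ and equality holds for every $i$. Thus, $\varpi$-a.s., $Y=0$ and $u\in\bigcap_iU_i$.

For $k\in K_i$ and $u\in U_i$ we now have $\mu_*uk=\mu_*k^{-1}uk$. So the support of $\varpi$ in $U$ is stable under conjugation by each $K_i$, hence by $\mathcal K$.

Let $u$ lie in this support. Then $z^\xi uz^{-\xi}\in G[[z^{-1}]]$ for every $\xi$ in the coroot lattice. This forces all matrix entries of $u$ between distinct weight spaces to vanish, so $u$ commutes with $T$. The same holds for all $K$-conjugates of $u$. Hence $u$ is central, and so $u=1$. Therefore $\mu=\mu_*$.

**Conclusion.** This proves uniqueness and ergodicity, and Step 1 classifies the left-invariant measures. By Step 3 with $R=1$, the factors $n$ and $b$ converge inside and outside $S^1$ respectively. So $\mu_0$ lives on the hyperfunction completion.

Analytic loops and analytic reparametrisations act continuously on that space [P3, §1]. By the approximation in §6, $\mu_0$ is bi-invariant under analytic loops in $K$. Any reparametrisation of $\mu_0$ is then also bi-invariant, so it equals $\mu_0$. This last implication was observed by Pickrell [P2]. ∎

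## 8. Proof of Theorem 3

By Proposition 4, $l>-1$. Write $\Phi(\lambda)=\int e^{2\lambda(\mathsf a)}d\mu$.

**Step 1: $\Phi/\mathbf c_l$ is a characteristic function.** Let $\xi$ be a dominant element of the coroot lattice. The two translations by $\pm\xi$ have the disjoint inversion sets
$$I=\{j\delta-\alpha:\ \alpha>0,\ 1\le j\le\alpha(\xi)\},\qquad I'=\{j\delta+\alpha:\ \alpha>0,\ 0\le j<\alpha(\xi)\}.$$
In case (III), let $\zeta$ be the coordinates of $x$ along $I$, and let $\eta$ be those of $x^*$ along $I'$. Put
$$Y_\xi=\mathsf a(x)+\log a(\zeta)+\log a(\eta),$$
with coroots projected to $\mathfrak a$.

By (5), $\mathsf a(x_p)=\mathsf a(x)+\log a(\zeta)$. The $U$-component of $x_p$ is $u_1u$, where $u_1$ lies in the group with roots $I$. Since $I\cap I'=\emptyset$, the elements $u^*u_1^*$ and $u^*$ lie in the same coset of the subgroup of $N$ that omits the roots $-I'$. Hence $\eta(x_p)=\eta(x)$.

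So $(\eta,Y_\xi)$ is a function of $x_p$, and it is independent of $\zeta$. Symmetrically, $(\zeta,Y_\xi)$ is independent of $\eta$. The three variables are therefore independent.

By (6), $\mathbb E(1+|\zeta_\beta|^2)^{-\lambda(h_\beta)}=s_\beta/(s_\beta+\lambda(h_\beta))$. With (2), this gives
$$\Phi(\lambda)=\mathbb Ee^{2\lambda(Y_\xi)}\prod_{\alpha>0}\ \prod_{j=-\alpha(\xi)}^{\alpha(\xi)-1}\frac{j(l+\check h)+(\rho_0,\alpha)}{j(l+\check h)+(\rho_0+\lambda,\alpha)}.$$
Let all $\alpha(\xi)\to\infty$. By Euler's product for the sine, the double product tends to $\mathbf c_l(\lambda)\neq0$. By Lévy's continuity theorem, $\Phi(\lambda)/\mathbf c_l(\lambda)=\mathbb Ee^{2\lambda(Y)}$ for some $\mathfrak a$-valued random variable $Y$.

**Step 2: $Y=0$.** Fix $i$. Put $s=1+l_i$ and $\lambda_\tau=\frac12(\tau-s)\alpha_i|_{\mathfrak a}$. Decompose $x\in N_iL_iU_i$, and let $M\in PSL_2(\mathbb C)$ be the image of its middle factor. Then $|M_{11}|^2=e^{\alpha_i(\mathsf a)}$.

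By (3) and the two covariances, $|M_{11}|^{-2l_i}$ times the law of $M$ is $SU(2)$-bi-invariant. Consider the double coset on which $M^*M$ has eigenvalues $e^{\pm\varrho}$. Under its bi-invariant probability measure, $|M_{11}|^2$ is a product of independent uniform variables on $[0,1]$ and $[e^{-\varrho},e^\varrho]$. So the mean of $|M_{11}|^{2(\tau-1)}$ there is $\sinh(\tau\varrho)/(\tau^2\sinh\varrho)$.

Conditioning on $\varrho$, we get for $\operatorname{Re}\tau=s$
$$\tau\,\Phi(\lambda_\tau)=s^2\,\mathbb E\,\frac{\sinh\tau\varrho}{\tau\sinh s\varrho}.$$
On the strip $|\operatorname{Re}\tau|\le s$ we have $|\sinh(\tau\varrho)/\tau|\le\sinh(s\varrho)/s$. So the right side is an even function of $\tau$, continuous on this strip and holomorphic inside it.

The map $\tau\mapsto-\tau$ reflects $\rho_0+\lambda_\tau$ in the wall $(\cdot,\alpha_i)=0$ if $i\geq1$, and in the wall $(\cdot,\theta)=l+\check h$ if $i=0$. The product of sines changes sign under each of these reflections. Hence $1/\mathbf c_l(\lambda_\tau)$ is an odd entire function of $\tau$.

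It follows that $\mathbb Ee^{(\tau-s)\alpha_i(Y)}$ extends from the line $\operatorname{Re}\tau=s$ to an even function, continuous on the closed strip and holomorphic inside it.

We now use a classical theorem [Lk, §11.1]. If a characteristic function is the continuous boundary value of a function holomorphic in a strip, then the corresponding Laplace transform converges in that strip and equals this function. Letting $\tau\downarrow-s$ and using evenness, we obtain
$$\mathbb E\,e^{-2(1+l_i)\alpha_i(Y)}=1\qquad(i=0,\dots,r).$$

Choose $t_i>0$ with $\sum t_i=1$ and $\sum t_i(1+l_i)\alpha_i\in\mathbb R\delta$. The variables $e^{-2(1+l_i)\alpha_i(Y)}$ have weighted geometric mean identically $1$, and their weighted arithmetic mean has expectation $1$. So they all equal $1$ almost surely. Hence $Y=0$ and $\Phi=\mathbf c_l$. ∎
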